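\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Rm}{\mathbb R^m}
\newcommand{\Sp}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\bA}{\boldsymbol{\mathcal A}}
\newcommand{\G}{\mathbf G}
\newcommand{\uu}{\mathbf u}
\newcommand{\f}{\mathbf f}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[A short proof of $L^p$-estimates for parabolic systems]{A short proof of the $L^p$-estimates for parabolic systems with unbounded coefficients and first order coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

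\begin{abstract}
We give a short proof of the theorem of Angiuli, Lorenzi and Pallara on the boundedness in $L^p(\Rd;\Rm)$, $p\in[1,+\infty)$, of the evolution operator of a parabolic system with unbounded coefficients. The modulus of a solution, truncated by a Lyapunov function, is a compactly supported subsolution of a scalar equation, and an integration by parts gives the estimate. The original constants are recovered and one of the original hypotheses is removed. Strong continuity and $L^p$-$L^q$ estimates follow.
\end{abstract}

\maketitle

\section{Introduction}

A parabolic equation with unbounded coefficients can be well posed in the space of bounded continuous functions and yet fail to preserve $L^p(\Rd)$. For a scalar operator $\dive(QD_x)+\langle b,D_x\rangle+V$, the usual remedy is an upper bound on $V-p^{-1}\dive b$, see \cite{AMP} and, for the nonautonomous theory, \cite{AL}. This paper concerns the same question for the system
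\begin{equation}\label{pb}
\begin{cases}
D_t\uu=\bA(t)\uu&\text{in }(s,+\infty)\times\Rd,\\
\uu(s,\cdot)=\f&\text{in }\Rd,
\end{cases}
\end{equation}
where $\uu$ takes values in $\Rm$ and
\[
\bA\uu=\sum_{i,j=1}^dD_i(q_{ij}D_j\uu)+\sum_{i=1}^dB_iD_i\uu+C\uu .
\]
The $q_{ij}$ are scalar functions, $B_i$ and $C$ are symmetric matrices, and all of them may be unbounded.

An evolution operator $\G(t,s)$ for \eqref{pb} was constructed in $C_b(\Rd;\Rm)$ in \cite{AALT}, assuming an algebraic condition of Kresin and Maz'ya \cite{KM} and the existence of a Lyapunov function. In this setting the main theorem of Angiuli, Lorenzi and Pallara \cite[Thm. 3.3]{ALP} gives conditions for the estimate
\begin{equation}\label{est}
\|\G(t,s)\f\|_p\le e^{\omega(t-s)}\|\f\|_p ,
\end{equation}
with explicit values of $\omega$. Their proof approximates $\G(t,s)$ by Dirichlet problems on balls. For $p\ge2$ it applies the Riesz--Thorin theorem to an $L^2$-estimate and a maximum modulus principle, the latter obtained with Lagrange multipliers. For $p<2$ it identifies the adjoints of the approximating operators with the solution operators of a backward system, repeats the argument for that system, assuming a second Lyapunov function, and concludes by duality.

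Here we estimate the solution directly. Where $\uu\ne\mathbf0$, its modulus solves a scalar equation whose coefficients $b$ and $V$ depend on $\uu/|\uu|$, and $V-p^{-1}\dive b$ is bounded above by an explicit convex quadratic polynomial in $1/p$. The three algebraic hypotheses of \cite[Thm. 3.3]{ALP} are exactly upper bounds for this polynomial at $0$, $1/2$ and $1$. To integrate the scalar equation we use
\[
\big(|\uu|-\varepsilon e^{\lambda(t-s)}\varphi\big)^+ ,
\]
where $\varphi$ is the Lyapunov function. This is a subsolution whose support is compact and avoids the zeros of $\uu$, so it disposes at once of the growth of the coefficients and of the singularities of $\uu/|\uu|$.

The whole proof consists of Lemma \ref{lem} and Theorem \ref{main}. It applies to any bounded classical solution, and uses no approximating problem, maximum principle, interpolation theorem or adjoint system. In particular the second Lyapunov function is not needed.

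The individual tools are classical. The equation for $|\uu|$ comes from the computation behind Kato's inequality \cite{Kato}, and the case $\theta=0$ of Lemma \ref{lem} is a form of the algebra behind the maximum modulus principles of \cite{KM,AALT,ALP}. Subtracting a small multiple of a Lyapunov function is standard in maximum principles (see \cite{KLL} and \cite[Appendix]{ALP}), and testing with a positive part is Stampacchia's method \cite{St}. Our contribution is to combine them so as to reduce \eqref{est} to the scalar computation.

Direct $L^p$ computations for systems have been made under other assumptions. Cialdea and Maz'ya \cite{CM1,CM2} give criteria for $L^p$-dissipativity; for $p\ne2$, the one with first order terms in \cite[Sect. 3]{CM2} requires each $B_i$ to be a multiple of the identity. The closest later work is that of Angiuli, Lorenzi, Mangino and Rhandi \cite{ALMR}, who test autonomous systems with $(|\uu|^2+\varepsilon)^{(p-2)/2}\uu$. They obtain analytic semigroups and the domains of their generators for $p\in(1,+\infty)$, assuming among other things that the drift is controlled by the square root of the potential. See also \cite{ALM1,ALM2} for coupling in the second order terms. We know of no earlier alternative proof of \cite[Thm. 3.3]{ALP} under its own hypotheses.

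Sections \ref{s2} and \ref{s3} contain the proof, followed by strong continuity. In Section \ref{s4} the same energy inequality yields $L^p$-$L^q$ estimates, and Section \ref{s5} shows that the hypothesis we remove is a real restriction. For completeness, the Appendix constructs $\G(t,s)$. The pointwise comparison and gradient estimates that \cite{ALP} obtains under a second, independent set of assumptions, and their consequences, are separate results and are not treated here.

\subsection*{Notations}
We write $\|\cdot\|_p$ for the $L^p$-norm on $\Rd$, vectors being measured in the Euclidean norm. The unit sphere of $\Rm$ is $\Sp$, the open ball of $\Rd$ with centre $0$ and radius $R$ is $\Omega_R$, and $a^+=\max\{a,0\}$. We set $\dive B=\sum_iD_iB_i$ and $1/p'=1-1/p$. For an interval $J$, $\Sigma_J=\{(t,s)\in J\times J:t>s\}$. Integrals without a domain are over $\Rd$, and $v(t)$ stands for $v(t,\cdot)$. Statements of \cite{ALP} are numbered as in the preprint of May 2015.

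\section{Preliminary results}\label{s2}

The coefficients are defined on $I\times\Rd$, where $I=(a,+\infty)$ with $a\ge-\infty$. With $Q=[q_{ij}]$, define for $\eta\in\Sp$
\begin{gather*}
b_\eta=\big(\langle B_i\eta,\eta\rangle\big)_{i=1}^d,\qquad
\A_\eta=\dive(QD_x)+\langle b_\eta,D_x\rangle,\\
N_\eta=\sum_{i,j=1}^d(Q^{-1})_{ij}\big[\langle B_i\eta,B_j\eta\rangle-\langle B_i\eta,\eta\rangle\langle B_j\eta,\eta\rangle\big],\qquad
\mathcal K_\eta=-N_\eta-4\langle C\eta,\eta\rangle .
\end{gather*}
The following assumptions are Hypotheses 2.1 and 2.2 of \cite{ALP}. They are in force throughout.

\begin{hyp}\label{hyp}
\begin{enumerate}[\rm(i)]
\item $Q,B_1,\dots,B_d,C$ are symmetric. Their entries, and the first order spatial derivatives of the entries of $Q$ and $B_i$, belong to $C^{\alpha/2,\alpha}_{\rm loc}(I\times\Rd)$ for some $\alpha\in(0,1)$. There is $\nu_0>0$ with $\langle Q\xi,\xi\rangle\ge\nu_0|\xi|^2$ for all $\xi\in\Rd$.
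\item $\mathcal K_\eta\ge0$ in $I\times\Rd$ for all $\eta\in\Sp$.
\item For each bounded interval $J\subset I$ there are $\lambda\in\R$ and a positive $\varphi\in C^2(\Rd)$, tending to $+\infty$ as $|x|\to+\infty$, such that $\A_\eta\varphi-\lambda\varphi$ is bounded above in $J\times\Rd$, uniformly in $\eta\in\Sp$.
\end{enumerate}
\end{hyp}

Take $J=[s,T]$ in (iii). Since $\inf\varphi>0$, after increasing $\lambda$ the function $\Phi(t,x)=e^{\lambda(t-s)}\varphi(x)$ satisfies
\begin{equation}\label{lyap}
D_t\Phi>\A_\eta\Phi\qquad\text{in }[s,T]\times\Rd,\text{ for all }\eta\in\Sp .
\end{equation}

A classical solution of \eqref{pb} is continuous in $[s,+\infty)\times\Rd$ and of class $C^{1,2}$ for $t>s$. For $\f\in C_b(\Rd;\Rm)$ there is exactly one that is bounded in each strip $[s,T]\times\Rd$ (see \cite{AALT} or the Appendix), and $\G(t,s)\f$ is its value at time $t$. We use this fact only to define $\G(t,s)$.

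The vectors $\tau_i=B_i\eta-\langle B_i\eta,\eta\rangle\eta$ satisfy $N_\eta=\sum_{i,j}(Q^{-1})_{ij}\langle\tau_i,\tau_j\rangle\ge0$. Hence, at each point of $I\times\Rd$, the polynomial
\begin{equation}\label{h}
h_\eta(\theta)=\tfrac14(1-2\theta)^2N_\eta+\langle(C-\theta\dive B)\eta,\eta\rangle
\end{equation}
is convex in $\theta$. Moreover $h_\eta(0)=-\mathcal K_\eta/4\le0$.

\begin{lemma}\label{lem}
Let $\uu$ be a $C^{1,2}$ solution of $D_t\uu=\bA\uu$. On the set where $\uu\ne\mathbf0$, put $\rho=|\uu|$, $\eta=\uu/\rho$ and $b(t,x)=b_{\eta(t,x)}(t,x)$. On this set
\begin{equation}\label{scalar}
D_t\rho=\dive(QD_x\rho)+\langle b,D_x\rho\rangle+V\rho,
\end{equation}
where $V$ is continuous and
\begin{equation}\label{key}
V-\theta\dive b\le h_\eta(\theta)\qquad\text{for all }\theta\in\R .
\end{equation}
In particular, $V\le0$.
\end{lemma}

\begin{proof}
Put $E=\sum_{i,j}q_{ij}\langle D_i\eta,D_j\eta\rangle$ and $X=\sum_i\langle B_i\eta,D_i\eta\rangle$. We have $\langle D_i\eta,\eta\rangle=0$ and $D_i\uu=(D_i\rho)\eta+\rho D_i\eta$, so $D_i\rho=\langle D_i\uu,\eta\rangle$. Using also the symmetry of $B_i$, we get
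\begin{align*}
\dive(QD_x\rho)&=\sum_{i,j}\langle D_i(q_{ij}D_j\uu),\eta\rangle+\rho E,\\
\sum_i\langle B_iD_i\uu,\eta\rangle&=\langle b,D_x\rho\rangle+\rho X,\\
\dive b&=\langle(\dive B)\eta,\eta\rangle+2X .
\end{align*}
As $D_t\rho=\langle\bA\uu,\eta\rangle$, equation \eqref{scalar} holds with $V=\langle C\eta,\eta\rangle+X-E$, and
\[
V-\theta\dive b=(1-2\theta)X-E+\langle(C-\theta\dive B)\eta,\eta\rangle .
\]
Since $D_i\eta\perp\eta$, we have $X=\sum_i\langle\tau_i,D_i\eta\rangle$, and the Cauchy--Schwarz inequality gives $|X|\le\sqrt{N_\eta E}$. Thus $(1-2\theta)X-E\le\frac14(1-2\theta)^2N_\eta$, which is \eqref{key}.
\end{proof}

\section{The operator $\G(t,s)$ in $L^p(\Rd;\Rm)$}\label{s3}

Cases (i) and (ii) below give the two assertions of \cite[Thm. 3.3]{ALP}, with the same constants.

\begin{thm}\label{main}
Assume Hypotheses \ref{hyp}. Let $J\subset I$ be an interval, and let $p\in[1,+\infty)$ and $\omega\in\R$ satisfy
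\begin{equation}\label{cond}
h_\eta(1/p)\le\omega\qquad\text{in }J\times\Rd,\text{ for all }\eta\in\Sp .
\end{equation}
Then \eqref{est} holds for all $(t,s)\in\Sigma_J$ and $\f\in C_b(\Rd;\Rm)\cap L^p(\Rd;\Rm)$.

In particular, suppose that the eigenvalues of $2C-\dive B$ are at most $L_J$ in $J\times\Rd$.
\begin{enumerate}[\rm(i)]
\item For $p\in[2,+\infty)$ one can take $\omega=L_J/p$.
\item Suppose also that, for some function $\kappa$ bounded above by a constant $\kappa_0$,
\begin{equation}\label{dual}
\mathcal K_\eta+4\langle(\dive B)\eta,\eta\rangle+4\kappa\ge0\qquad\text{in }I\times\Rd,\text{ for all }\eta\in\Sp .
\end{equation}
Then for $p\in[1,2)$ one can take $\omega=L_J/p'+\kappa_0(1-2/p')$.
\end{enumerate}
\end{thm}

\begin{proof}
Let first $p>1$. Fix $(T,s)\in\Sigma_J$ and $\varepsilon>0$, take $\Phi$ as in \eqref{lyap}, and define in $[s,T]\times\Rd$
\begin{equation}\label{trunc}
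\uu=\G(\cdot,s)\f,\qquad w=|\uu|-\varepsilon\Phi,\qquad v=w^+ .
\end{equation}
Since $\uu$ is bounded, the set $\{w\ge0\}$ is compact, and since $\Phi>0$, it is contained in $\{\uu\ne\mathbf0\}$. So for $t>s$ Lemma \ref{lem} applies in a neighbourhood of this set, where $w$ is $C^{1,2}$ and $b$ is $C^1$ in $x$. By \eqref{lyap}, used at each point with $\eta=\eta(t,x)$, and by $V\le0$, the function $\Phi$ is a supersolution of \eqref{scalar}. Hence, in that neighbourhood,
\[
D_tw\le\dive(QD_xw)+\langle b,D_xw\rangle+Vw .
\]
The function $v^p$ is $C^1$ for $t>s$. Multiplying by $pv^{p-1}$ and integrating by parts, we obtain
\begin{multline}\label{energy}
\frac{d}{dt}\int v^p\,dx+p(p-1)\int_{\{v>0\}}v^{p-2}\langle QD_xv,D_xv\rangle\,dx\\
\le\int_{\{v>0\}}(pV-\dive b)\,v^p\,dx\le p\omega\int v^p\,dx ,
\end{multline}
where the last step is \eqref{key} and \eqref{cond}. (If $p<2$, integrate the second order term against the Lipschitz function $(v^{p-1}-\delta)^+$ and let $\delta\downarrow0$.) Now $t\mapsto\|v(t)\|_p$ is continuous in $[s,T]$ and $v(s)\le|\f|$, so $\|v(T)\|_p\le e^{\omega(T-s)}\|\f\|_p$. As $\varepsilon\downarrow0$, $v$ increases to $|\uu|$, and \eqref{est} follows.

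If $p=1$, convexity and $h_\eta(0)\le0$ give $h_\eta(1/r)\le\omega/r$ for $r>1$. Hence $\int|\uu(T)|^rdx\le e^{\omega(T-s)}\int|\f|^rdx$. Let $r\downarrow1$, using Fatou's lemma on the left and dominated convergence on the right.

Finally, by \eqref{h} the bound on $2C-\dive B$ reads $h_\eta(\frac12)\le L_J/2$, and \eqref{dual} reads $h_\eta(1)\le\kappa$. By convexity,
\begin{align*}
h_\eta(\tfrac1p)&\le(1-\tfrac2p)h_\eta(0)+\tfrac2p\,h_\eta(\tfrac12)\le\tfrac1pL_J&&\text{if }p\ge2,\\
h_\eta(\tfrac1p)&\le\tfrac2{p'}\,h_\eta(\tfrac12)+(1-\tfrac2{p'})h_\eta(1)\le\tfrac1{p'}L_J+(1-\tfrac2{p'})\kappa_0&&\text{if }p<2 .
\end{align*}
This proves (i) and (ii).
\end{proof}

\begin{rmk}\label{rem}
For case (ii), \cite[Hyp. 3.1(ii)]{ALP} also requires Hypothesis \ref{hyp}(iii) for the operators $\dive(QD_x)-\langle b_\eta,D_x\rangle+2\kappa$. We have not used this. Moreover, \eqref{dual} alone implies $h_\eta(1/p)\le\kappa_0/p$, so it gives \eqref{cond} with $J=I$ and $\omega=\kappa_0/p$ for every $p\in[1,+\infty)$.
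\end{rmk}

Strong continuity (compare \cite[Prop. 3.6]{ALP}) follows from the estimate, as in F.~Riesz's criterion for convergence in $L^p$.

\begin{coro}
If \eqref{cond} holds, then for $(t,s)\in\Sigma_J$ the operator $\G(t,s)$ extends uniquely from $C_c(\Rd;\Rm)$ to an operator on $L^p(\Rd;\Rm)$ satisfying \eqref{est}. For $\f\in L^p(\Rd;\Rm)$ and $s\in J$, $\G(t,s)\f\to\f$ in $L^p$ as $t\downarrow s$ in $J$.
\end{coro}

\begin{proof}
By density and \eqref{est}, it suffices to prove the convergence for continuous $\f$ supported in some $\Omega_R$. With $\uu=\G(\cdot,s)\f$, we use \eqref{est} to bound the integral outside $\Omega_R$:
\[
\|\uu(t)-\f\|_p^p\le\int_{\Omega_R}|\uu(t)-\f|^pdx+e^{p\omega(t-s)}\|\f\|_p^p-\int_{\Omega_R}|\uu(t)|^pdx .
\]
The right-hand side tends to $0$, because $\uu(t)\to\f$ uniformly in $\Omega_R$.
\end{proof}

\section{Hypercontractivity estimates}\label{s4}

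Keeping the gradient term in \eqref{energy} gives the $L^p$-$L^q$ boundedness of \cite[Thm. 4.1]{ALP}, again without the adjoint system. We use Nash's inequality \cite{Nash},
\[
\|g\|_2^{2+4/d}\le c_d\|Dg\|_2^2\,\|g\|_1^{4/d},\qquad g\in W^{1,2}(\Rd)\cap L^1(\Rd),
\]
and the doubling of exponents of Fabes and Stroock \cite{FS}.

\begin{thm}
Assume Hypotheses \ref{hyp} and \eqref{cond} with $\omega\ge0$, and set $M=dc_d/\nu_0$. For $q\in[p,+\infty]$, $(t,s)\in\Sigma_J$ and $\f\in L^p(\Rd;\Rm)$,
\[
\|\G(t,s)\f\|_q\le\Big(\frac{M}{t-s}\Big)^{\frac d2\left(\frac1p-\frac1q\right)}e^{\omega(t-s)}\|\f\|_p .
\]
\end{thm}

\begin{proof}
By density, \eqref{est} and H\"older's inequality, we may assume that $\f\in C_c(\Rd;\Rm)$ and $q=+\infty$. Let $v$ be as in \eqref{trunc} and $z=e^{-\omega(t-s)}v$. By convexity $h_\eta(1/r)\le\omega$ for $r\ge p$, so \eqref{energy} holds with any exponent $r\ge p$, $r>1$. Hence $\|z(t)\|_r$ is nonincreasing in $t$ for every $r\ge p$, the case $r=p=1$ being obtained as a limit.

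Fix $r\ge p$ and $s\le\sigma<\tau\le T$ with $z(\tau)\not\equiv0$, and put $y(t)=\|z(t)^r\|_2^2$. Inequality \eqref{energy} with exponent $2r$ and Nash's inequality give, in $(\sigma,\tau)$,
\[
y'\le-2\nu_0\|D_x(z^r)\|_2^2\le-2\nu_0c_d^{-1}\|z(\sigma)\|_r^{-4r/d}\,y^{1+2/d}.
\]
Integrating the resulting lower bound for $(y^{-2/d})'$, we find
\[
\|z(\tau)\|_{2r}\le\Big(\frac{M}{4(\tau-\sigma)}\Big)^{\frac d{4r}}\|z(\sigma)\|_r ,
\]
which is also true if $z(\tau)\equiv0$. Apply this with $r=2^kp$, $\sigma=t_k$ and $\tau=t_{k+1}$, where $t_k=T-2^{-k}(T-s)$. Then
\[
\|z(T)\|_{2^np}\le\|z(t_n)\|_{2^np}\le\|\f\|_p\prod_{k=0}^{n-1}\Big(\frac{2^{k-1}M}{T-s}\Big)^{\frac d{4p}2^{-k}} .
\]
Since $\sum_{k\ge0}2^{-k}=2$ and $\sum_{k\ge0}(k-1)2^{-k}=0$, the product tends to $(M/(T-s))^{d/(2p)}$. Let $n\to+\infty$ and then $\varepsilon\downarrow0$.
\end{proof}

\begin{rmk}
The constants stated in the preprint version of \cite[Thm. 4.1]{ALP} remain bounded as $t\downarrow s$. A singular factor is necessary when $q>p$: otherwise Fatou's lemma would give $\|\f\|_q\le c\|\f\|_p$ for all $\f\in C_c(\Rd;\Rm)$.
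\end{rmk}

\section{An example}\label{s5}

The additional hypothesis recalled in Remark \ref{rem} does not follow from the others, even for a single equation.

\begin{example}
Let $d=m=1$ and $\bA u=u''-x^3u'-3x^2u$. Then $h_\eta(\theta)=-3(1-\theta)x^2$, Hypotheses \ref{hyp} hold with $\varphi(x)=1+x^2$, and \eqref{dual} holds exactly when $\kappa\ge0$. By Theorem \ref{main}, $\G(t,s)$ is a contraction in $L^p(\R)$ for every $p\in[1,+\infty)$.

A Lyapunov function $\psi$ for $D_x^2+x^3D_x+2\kappa$, with $\kappa\ge0$, would satisfy $\psi''+x^3\psi'\le\mu\psi$ for some $\mu>0$. Then $g=\psi'/\psi$ would satisfy $g'+x^3g\le\mu$, so that
\[
g(x)\le e^{-x^4/4}\Big(g(0)+\mu\int_0^xe^{y^4/4}dy\Big),\qquad x>0 .
\]
The right-hand side is $O(x^{-3})$ as $x\to+\infty$. Thus $\log\psi$ would be bounded above in $(0,+\infty)$, a contradiction.
\end{example}

\appendix
\section{Uniform estimates and existence}

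We prove the result of \cite{AALT} that defines $\G(t,s)$. The construction is the usual one, and Lemma \ref{lem} shortens the uniform estimate. We use two facts from the Schauder theory of parabolic systems on bounded cylinders \cite[Chs. IV and VII]{LSU}, both valid under Hypothesis \ref{hyp}(i). Let $[s,T]\subset I$, $R>0$, and write $Y(\sigma,R)=C^{1+\alpha/2,2+\alpha}([\sigma,T]\times\overline\Omega_R;\Rm)$.
\begin{enumerate}[\rm(a)]
\item For each initial datum in $C_c^\infty(\Omega_R;\Rm)$, the system $D_t\uu=\bA\uu$ has a solution in $Y(s,R)$ that vanishes on $[s,T]\times\partial\Omega_R$.
\item For $\sigma\in(s,T)$ there is $c>0$ such that every solution $\uu\in Y(s,2R)$ satisfies
\[
\|\uu\|_{Y(s,R)}\le c\big(\sup|\uu|+\|\uu(s)\|_{C^{2+\alpha}(\overline\Omega_{2R})}\big),\qquad
\|\uu\|_{Y(\sigma,R)}\le c\sup|\uu| .
\]
\end{enumerate}

\begin{prop}
For $s\in I$ and $\f\in C_b(\Rd;\Rm)$, problem \eqref{pb} has a unique classical solution that is bounded in each strip $[s,T]\times\Rd$. It satisfies $|\uu|\le\|\f\|_\infty$.
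\end{prop}

\begin{proof}
It suffices to work in a fixed interval $[s,T]$. Let $\Omega$ be a ball or $\Rd$, and let $\uu$ be a bounded classical solution in $[s,T]\times\overline\Omega$ that vanishes on $[s,T]\times\partial\Omega$. For $\varepsilon>0$, the function $z=|\uu|-\sup|\uu(s)|-\varepsilon\Phi$ is negative for $t=s$, on $\partial\Omega$ and for large $|x|$. If it were positive somewhere, it would attain its maximum at a point of $(s,T]\times\Omega$ where $\uu\ne\mathbf0$. At that point Lemma \ref{lem} and \eqref{lyap} would give
\[
0\le D_tz-\dive(QD_xz)-\langle b,D_xz\rangle<V|\uu|\le0 .
\]
Hence $z\le0$, and letting $\varepsilon\downarrow0$ we get $|\uu|\le\sup|\uu(s)|$. This proves the estimate and uniqueness.

Let $\f$ be bounded and smooth. Choose $\vartheta_n\in C_c^\infty(\Omega_n)$ with $0\le\vartheta_n\le1$ and $\vartheta_n=1$ in $\Omega_{n-1}$. The solutions given by (a) in $\Omega_n$, with data $\vartheta_n\f$, are bounded by $\|\f\|_\infty$. By (b) and the Arzel\`a--Ascoli theorem, a subsequence converges to a bounded solution with datum $\f$, which belongs to $Y(s,R)$ for every $R$.

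A general $\f\in C_b(\Rd;\Rm)$ is a uniform limit of bounded smooth functions, by a partition of unity and mollification. The corresponding solutions converge uniformly in $[s,T]\times\Rd$ by the first part of the proof, and in each $Y(\sigma,R)$ with $\sigma>s$ by (b). Their limit is the required solution.
\end{proof}

\end{document}
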